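\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XE}{\mathcal{X}_E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stwo}{\Sigma_2^{\mathsf{P}}}

\title{Nadir Points with a Fixed Number of Objectives:\\ Computational Complexity and Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

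\begin{document}
\maketitle

\begin{abstract}
The nadir point of a multiobjective problem records the worst value that each objective takes on the efficient set. With two objectives it can be read off the payoff table. With three or more it has long been regarded as difficult, and we determine how difficult it is. For the shortest path, spanning tree and assignment problems, a third objective makes the problem $\Stwo$-complete, and no finite approximation ratio is possible, even with an integer programming oracle, unless the polynomial hierarchy collapses. For unconstrained binary problems with $p\ge3$ objectives we find the exact approximation threshold: the payoff table is within a factor $p-1$, and every smaller factor is $\Stwo$-hard. Finally, for linear programs with three objectives and single-digit integer data, the problem is NP-complete and admits no finite ratio unless P${}={}$NP.
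\end{abstract}

\section{Introduction}

Consider the \textit{multiobjective problem}
\begin{align}\label{eq:mop}
\min_{\x\in\X}\; \big(f_1(\x),\dots,f_p(\x)\big),\tag{MOP}
\end{align}
where $\X\subseteq\R^n$ and the functions $f_1,\dots,f_p$ are linear. A point $\y\in\X$ \textit{dominates} $\x\in\X$ if $f_l(\y)\le f_l(\x)$ for all $l$, with at least one strict inequality. The points that are not dominated form the \textit{efficient set} $\XE$. The range of the $k$th objective over this set has the endpoints
\begin{align}\label{eq:nadir}
I_k:=\min_{\x\in\X}f_k(\x),\qquad N_k:=\max_{\x\in\XE}f_k(\x).
\end{align}
The vectors $(I_1,\dots,I_p)$ and $(N_1,\dots,N_p)$ are the \textit{ideal point} and the \textit{nadir point}.

The ideal point takes $p$ single-objective solves. The classical estimate of the nadir point, the \textit{payoff table} \cite{benayoun}, takes about as many: minimize each objective separately, and record the worst value of $f_k$ that is observed. This estimate is exact for $p=2$. It is well known to fail for $p\ge3$ \cite{isermann}, and a long line of work has looked for better heuristics and for exact methods \cite{korhonen,ehrgott,alves,deb,kirlik,koksalan}.

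This leaves a basic question. \textit{When the number of objectives is a small constant, how hard is it to compute the nadir point, and can any efficient method guarantee more than the payoff table?} To our knowledge, no classification was available for the standard discrete problems for any fixed $p\ge3$. We answer both parts of the question. In particular, the passage from two objectives to three takes these problems from P directly to the second level of the polynomial hierarchy.

\subsection{Representative Applications}

\subsubsection{Scaling of objectives}
Objectives such as money, time and risk are measured in different units. Compromise programming and many interactive and evolutionary methods therefore work with the normalized values
$(f_k(\x)-I_k)/(N_k-I_k)$; see \cite{ehrgott,deb}. An error in the range $N_k-I_k$ changes the weight of objective $k$, and with it the solution that is recommended. For this reason we measure the quality of an estimate by its ratio to $N_k-I_k$.

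\subsubsection{Screening of links in a network}
Suppose that routes are evaluated by cost and by travel time, and that a planner wants to know whether a given link is ever needed. Add a third objective that equals $1$ on this link and $0$ elsewhere. Then $N_3=0$ exactly when every route through the link can be matched, in both cost and time, by a route that avoids it. Our hard instances for paths, trees and assignments have this form.

\subsection{Contributions}

Our results hold for every fixed $p\ge3$.

\noindent$\bullet$ For the shortest path, spanning tree and assignment problems, deciding whether $N_k$ reaches a given value is $\Stwo$-complete. It is $\Stwo$-hard even to tell whether a $0/1$-valued objective has nadir value $0$ or $1$ (Theorem \ref{thm:comb}).

\noindent$\bullet$ For $\X=\{0,1\}^n$, the payoff table approximates $N_k-I_k$ within a factor $p-1$, and achieving any smaller factor is $\Stwo$-hard (Theorem \ref{thm:bin}). As a by-product, linear optimization over the efficient set is $\Stwo$-complete for all four discrete problems with only \textit{two} objectives (Corollary \ref{cor:two}).

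\noindent$\bullet$ For linear programs the problem is NP-complete, and the same $0$-versus-$1$ gap is NP-hard with integer data of absolute value at most $9$ (Theorem \ref{thm:lp}).

The first two items are the main results. The third completes the classification; as we explain next, it is closer to earlier work.

\subsection{Related Works}

\smallskip
\noindent{\bf Computing nadir points.} Isermann and Steuer \cite{isermann} documented the errors of the payoff table in linear programs, and heuristics were proposed in \cite{korhonen,deb}. Ehrgott and Tenfelde-Podehl \cite{ehrgott} compute the nadir point from the efficient sets of the subproblems with $p-1$ objectives. Further exact methods appear in \cite{alves} for linear programs and in \cite{kirlik,koksalan,boland} for integer programs. The latter solve a sequence of single-objective integer programs. Our results show that, unless the polynomial hierarchy collapses, no exact method of this kind can run in polynomial time even when each of these solves is counted as one step.

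\smallskip
\noindent{\bf Optimization over the efficient set.} Computing $N_k$ is a special case of maximizing a linear function over $\XE$, a problem surveyed in \cite{yamamoto}. Kuno \cite{kuno} proved it NP-hard for general multiobjective linear programs. For discrete problems, the threshold version with two objectives is typically NP-complete \cite{serafini,bokler}, a statement about the first level of the hierarchy. Completeness for $\Stwo$ is known for the existence of efficient and envy-free allocations \cite{keijzer}, where the number of agents, and hence of objectives, grows with the input.

\smallskip
\noindent{\bf Max-min and bilevel problems.} The value $N_k$ is that of a max-min problem with $p-1$ coupling constraints (Proposition \ref{pro:maxmin}). Tsaknakis, Hong and Zhang \cite{thz} obtain NP-hardness for minimax problems by using $n$ coupling equations to tie the inner variable to the outer one. We use the same device in Sec.~\ref{sec:lp}, where two inequalities have to do the tying. Subset-sum reductions are the usual route to $\Stwo$-hardness for bilevel knapsack problems \cite{caprara}, and general frameworks have recently been developed \cite{grune}. In those problems each level has its own variables. In ours both levels choose from the same set, and the outer level may pick any feasible point, including points that encode nothing. The main work in our reductions is to make all such points harmless.

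\smallskip
\noindent{\bf Linear programs with one parameter.} Disser and Skutella \cite{disser} showed that it is NP-hard to decide whether a parametric minimum cost flow ever uses a given arc. Sugishita and Carvalho \cite{sugishita} showed that bilevel linear programming is NP-hard with a single upper-level variable. Neither result is stated for nadir points, but NP-hardness for linear programs with three objectives is close to both, and we do not claim it as a new phenomenon. Our short proof gives the gap and the bounded data directly. It uses the fact that a Klee--Minty cube has a planar shadow containing all of its vertices \cite{gartner}, and a parabola argument in the style of Pardalos and Vavasis \cite{pardalos}.

\section{The nadir point as a max-min problem}\label{sec:prelim}

This section fixes the problem classes and records two elementary facts.

\begin{definition}\label{def:classes}
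We consider \eqref{eq:mop} for the following feasible sets.
\begin{enumerate}[label=\Alph*.]
\item Discrete problems
\begin{enumerate}[label=\arabic*.]
\item (BIN): $\X=\{0,1\}^n$.
\item (SP): $\X$ is the set of source--sink paths in a directed acyclic graph.
\item (ST): $\X$ is the set of spanning trees of a simple graph.
\item (AP): $\X$ is the set of perfect matchings of a complete bipartite graph.
\end{enumerate}
\item Continuous problems
\begin{enumerate}[label=\arabic*.]
\item (LP): $\X$ is a polytope given by linear equations and inequalities.
\end{enumerate}
\end{enumerate}
The decision problem \textsc{Nadir} asks, for given $k$ and a given rational $\nu$, whether $N_k\ge\nu$. A \textit{$\rho$-approximation} is a number $\Delta$ with $\Delta\le N_k-I_k\le\rho\Delta$.
\end{definition}

\begin{assumption}\label{as:main}
The set $\X$ is nonempty, the number $p$ is fixed, and all data are integers written in binary. In (SP), (ST) and (AP), all edge costs are nonnegative.
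\end{assumption}

\begin{remark}\label{rem:dom}
For each $\x\in\X$ there is an efficient $\y$ with $f_l(\y)\le f_l(\x)$ for all $l$: minimize $\sum_l f_l$ over the points that satisfy these inequalities. The maximum in \eqref{eq:nadir} is attained, because $\XE$ is either finite or a union of faces of a polytope.
\end{remark}

The following reformulation is implicit in the exact methods of \cite{ehrgott,kirlik}.

\begin{proposition}[Max-min formula]\label{pro:maxmin}
Under Assumption \ref{as:main},
\begin{align}\label{eq:maxmin}
N_k=\max_{\x\in\X}\phi_k(\x),\qquad
\phi_k(\x):=\min\big\{f_k(\y):\ \y\in\X,\ f_l(\y)\le f_l(\x)\ \ \forall\, l\ne k\big\}.
\end{align}
Moreover, \textsc{Nadir} belongs to $\Stwo$ for the discrete problems, and to NP for (LP).
\end{proposition}
\noindent{\it Proof.} See Appendix \ref{app:prelim}.

\medskip
For each $l$, let $\x^l$ be an efficient minimizer of $f_l$. The payoff table estimate is
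\[
P_k:=\max_{1\le l\le p}f_k(\x^l).
\]

\begin{proposition}[Payoff table]\label{pro:payoff}
For each class in Definition \ref{def:classes}, points $\x^1,\dots,\x^p$ can be computed in polynomial time, and $I_k\le P_k\le N_k$. If $p=2$, then $P_k=N_k$.
\end{proposition}
\noindent{\it Proof.} See Appendix \ref{app:prelim}.

\begin{example}
Let $\X$ consist of three points with objective vectors $(0,3,0)$, $(3,0,0)$ and $(1,1,1)$. All three are efficient. The last one minimizes no objective, so the table misses it. Hence $P_3=I_3=0$, while $N_3=1$.
\end{example}

When we call a task $\Stwo$-hard, we mean that a $\Stwo$-complete problem reduces to it in polynomial time. A polynomial-time algorithm for such a task, even one with an NP oracle, would collapse the polynomial hierarchy to $\mathrm{P}^{\mathrm{NP}}$.

\section{Paths, trees and assignments}\label{sec:comb}

Our reductions start from \textsc{Generalized Subset Sum}. An instance consists of $u\in\Z^r$, $v\in\Z^s$ and $t\in\Z$, and the question is whether
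\begin{align}\label{eq:gss}
\exists\,\beta\in\{0,1\}^r\ \ \forall\,\omega\in\{0,1\}^s:\quad u^T\beta+v^T\omega\ne t.\tag{GSS}
\end{align}
This problem is $\Stwo$-complete \cite{berman}; see also \cite{schaefer}. We may assume that all entries of $u$ and $v$ are positive. Indeed, a zero entry can be deleted, and a negative entry changes sign if we complement its variable and adjust $t$.

We first turn \eqref{eq:gss} into a question about a single set of choices, which both levels of \eqref{eq:maxmin} can use. Let $m:=r+s$, and define $a\in\Z^m$, $b\in\Z^r$ and $T\in\Z$ by
\begin{align}\label{eq:numbers}
b_j:=4^{j-1},\quad a_j:=2\cdot4^{j-1}+4^ru_j\quad(j\le r),\qquad
a_{r+i}:=4^rv_i\quad(i\le s),\qquad T:=\sum_{j=1}^r b_j+4^rt.
\end{align}

\begin{definition}[Configurations]\label{def:conf}
A \textit{configuration} is a triple $(o,\alpha,\beta)$, where $o\in\{\star,0,1,\dots,m\}$, $\alpha\in\{0,1\}^m$ and $\beta\in\{0,1\}^r$. Its \textit{weight} is
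\[
W(o,\alpha,\beta):=\theta_o+a^T\alpha+b^T\beta,\qquad
\theta_\star:=T,\quad\theta_0:=0,\quad\theta_i:=T+a_i\ \ (1\le i\le m).
\]
A configuration is \textit{starred} if $o=\star$. A starred configuration is \textit{isolated} if no unstarred configuration has the same weight.
\end{definition}

The options $1,\dots,m$ are there to absorb the starred configurations with $\alpha\ne0$, which encode nothing.

\begin{lemma}\label{lem:iso}
An isolated configuration exists if and only if \eqref{eq:gss} holds.
\end{lemma}
\begin{proof}
Suppose that $\alpha_i=1$ for some $i$, and let $\alpha'$ be $\alpha$ with this entry set to $0$. Then $W(\star,\alpha,\beta)=W(i,\alpha',\beta)$. So only the configurations $(\star,0,\beta)$ can be isolated.

Fix $\beta$. The weight of $(\star,0,\beta)$ is $T+b^T\beta<T+4^r$. A configuration with option $i\ge1$ has weight at least $T+a_i\ge T+4^r$, so it cannot match. A configuration $(0,\alpha,\beta')$ matches if and only if
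\begin{align}\label{eq:digits}
\sum_{j=1}^r(2\alpha_j+\beta'_j)4^{j-1}+4^r\Big(\sum_{j=1}^ru_j\alpha_j+\sum_{i=1}^sv_i\alpha_{r+i}\Big)
=\sum_{j=1}^r(1+\beta_j)4^{j-1}+4^rt .
\end{align}
The coefficients of $4^0,\dots,4^{r-1}$ lie in $\{0,1,2,3\}$ on both sides. Hence \eqref{eq:digits} holds exactly when
\[
2\alpha_j+\beta'_j=1+\beta_j\quad(j\le r),\qquad \sum_{j=1}^ru_j\alpha_j+\sum_{i=1}^sv_i\alpha_{r+i}=t .
\]
The first $r$ equations have the unique solution $\alpha_j=\beta_j$, $\beta'_j=1-\beta_j$. The last one then reads $u^T\beta+v^T\omega=t$ with $\omega_i=\alpha_{r+i}$. Therefore $(\star,0,\beta)$ is isolated if and only if no $\omega$ satisfies this equation.
\end{proof}

\begin{example}
Let $u=(1)$, $v=(2)$ and $t=2$, so that \eqref{eq:gss} holds with $\beta=1$. Here $b=(1)$, $a=(6,8)$ and $T=9$. Option $0$ yields the weights $0,1,6,7,8,9,14,15$, and options $1$ and $2$ yield weights of at least $15$. Thus $(\star,0,0)$, of weight $9$, is matched, whereas $(\star,0,1)$, of weight $10$, is isolated.
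\end{example}

\begin{theorem}\label{thm:comb}
Let $p\ge3$. For each of (SP), (ST) and (AP), \textsc{Nadir} is $\Stwo$-complete. It is $\Stwo$-hard to distinguish $N_3=0$ from $N_3=1$, even if $I_3=0$ and $f_3$ is the indicator of a single edge. Consequently, computing a $\rho$-approximation is $\Stwo$-hard for every finite $\rho$.
\end{theorem}
\begin{proof}
Membership follows from Proposition \ref{pro:maxmin}. For hardness it suffices to treat $p=3$, since further objectives can be set to zero. We proceed in two steps.

\smallskip
\noindent{\bf A multiple-choice problem.} A configuration amounts to choosing one option from each of $h:=1+m+r$ \textit{bundles}. The first bundle has $m+2$ options, of weights $\theta_o$. Each entry $a_i$ or $b_j$ has a bundle with two options, whose weights are $0$ and that entry. Let $D$ be an integer larger than the absolute value of every option weight. Give an option of weight $w$ the cost vector $(D+w,\,D-w,\,0)$, except that the third cost of the option $\star$ is $1$. A configuration of weight $W$ then has the objective vector
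\[
\big(hD+W,\ hD-W,\ \mathbf{1}[o=\star]\big).
\]
The two coupling constraints in the definition of $\phi_3$ say that the inner and the outer configuration have equal weight. So $\phi_3$ equals $1$ at isolated configurations and $0$ elsewhere. By Proposition \ref{pro:maxmin} and Lemma \ref{lem:iso}, $N_3=1$ if \eqref{eq:gss} holds, and $N_3=0$ otherwise. Clearly $I_3=0$.

\smallskip
\noindent{\bf Realization in graphs.} For (SP), take nodes $0,\dots,h$. Represent each option of the $j$th bundle by its own two-arc path from $j-1$ to $j$, with the cost of the option on the first arc. The paths from $0$ to $h$ correspond to the configurations.

For (ST), start from a path with $m+2$ vertices whose edges cost zero. For each bundle add a new vertex, and join it to distinct vertices of the path, using one edge per option with the cost of that option. If a spanning tree omits an edge of the path, adding this edge closes a cycle that contains an option edge. Exchanging the two edges strictly lowers $f_1$ and $f_2$ and does not raise $f_3$. So every efficient tree contains the whole path. The trees that contain the path use exactly one edge at each new vertex, and they correspond to the configurations.

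For (AP), a bundle with $d$ options receives a block of $d$ rows and $d$ columns. The first row of the block carries the costs of the options, and its other entries cost zero. Every entry outside the blocks costs $(2hD,2hD,0)$. The assignments that stay inside the blocks have exactly the objective vectors of the configurations, and their first two objectives are smaller than $2hD$. Every other assignment is therefore dominated by one that represents an unstarred configuration.

In each case all configurations are represented, and every efficient solution represents one. By Remark \ref{rem:dom}, the efficient objective vectors are those of the multiple-choice problem. Finally, a $\rho$-approximation is zero when $N_3=0$ and positive when $N_3=1$.
\end{proof}

\section{The approximation threshold for unconstrained problems}\label{sec:bin}

Without constraints, a gap between $0$ and $1$ cannot be hard, because the payoff table then has a guarantee. We show that this guarantee is the best possible.

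\begin{theorem}[Approximation threshold]\label{thm:bin}
Consider (BIN) with $p\ge3$ objectives.
\begin{enumerate}
\item For every $k$, we have $P_k-I_k\le N_k-I_k\le(p-1)(P_k-I_k)$.
\item It is $\Stwo$-hard to distinguish $N_p=1$ from $N_p=p-1$ on instances with $I_p=0$.
\end{enumerate}
Thus a $(p-1)$-approximation can be computed in polynomial time, a $\rho$-approximation is $\Stwo$-hard for every $\rho<p-1$, and \textsc{Nadir} is $\Stwo$-complete.
\end{theorem}

Put $q:=p-1\ge2$. For part 2 we use $q$ copies of the construction in Definition \ref{def:conf}, and $f_p$ counts the starred ones. Two things must be arranged without the help of constraints. If \eqref{eq:gss} fails, no efficient solution may contain two stars. If it holds, a solution with $q$ stars must be efficient. We achieve both by adding a large vector $E_i$ to every option of the $i$th copy.

Let $K:=2q$ and $L:=K^2+1$. Define $E_1,\dots,E_q\in\Z^q$ by
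\begin{align}\label{eq:E}
[E_i]_j:=\begin{cases}L,&j<i,\\-K,&j=i,\\2,&j>i.\end{cases}
\end{align}

\begin{lemma}\label{lem:E}
The vectors \eqref{eq:E} have the following properties.
\begin{enumerate}[label=\alph*.]
\item If $j<i$, then every coordinate of $E_i+KE_j$ is at least $1$.
\item If $n_1,\dots,n_q\ge-1$ are integers with $\sum_in_iE_i\le\mathbf 0$, then $n_1=\dots=n_q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part a, coordinate $i$ equals $-K+2K=K$, and coordinate $j$ equals $L-K^2=1$. Every other coordinate is a sum of positive integers.

In part b, the hypothesis states that
\[
R_j:=2\sum_{i<j}n_i-Kn_j+L\sum_{i>j}n_i\le0,\qquad j=1,\dots,q.
\]
Suppose that some entry equals $-1$, and let $j$ be the largest such index. Then $R_j\ge-2(q-1)+K>0$, a contradiction. So all entries are nonnegative.

Now suppose that some entry is positive, and let $i$ be the largest such index. If $i=1$, then $R_2=2n_1>0$, which is impossible. If $i>1$, then $R_i\le0$ gives $2n_{i-1}\le Kn_i$, and $R_{i-1}\le0$ gives $Ln_i\le Kn_{i-1}$. Together these imply $L\le K^2/2$, which is false.
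\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bin}}]
We treat the upper bound first, and then the reduction.

\smallskip
\noindent{\bf The guarantee of the payoff table.} Write $f_k(\x)=\sum_jc_jx_j$. Let $J(\x)$ be the set of indices $j$ for which flipping $x_j$ strictly lowers $f_k$. Then
\[
f_k(\x)-I_k=\sum_{j\in J(\x)}|c_j| .
\]
Let $\x$ be efficient and $j\in J(\x)$. Flipping $x_j$ must strictly raise some $f_l$ with $l\ne k$. Every minimizer of that $f_l$ agrees with $\x$ in coordinate $j$, and so $j\in J(\x^l)$. Hence $J(\x)\subseteq\bigcup_{l\ne k}J(\x^l)$, and
\[
f_k(\x)-I_k\le\sum_{l\ne k}\big(f_k(\x^l)-I_k\big)\le(p-1)(P_k-I_k).
\]
Together with Proposition \ref{pro:payoff}, this proves part 1.

\smallskip
\noindent{\bf The construction.} Take an instance of \eqref{eq:gss}, and set
\[
\Lambda:=1+2\max_o|\theta_o|+\sum_ia_i+\sum_jb_j .
\]
The weights of any two configurations differ by less than $\Lambda$. We refer to the binary variables as \textit{items}. Each item has a \textit{type} $i\in\{1,\dots,q\}$ and an integer \textit{label}. The items of type $i$ are:
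\begin{itemize}
\item one \textit{star}, with label $\Lambda^{i-1}\theta_\star$;
\item for each $o\in\{0,\dots,m\}$, $K$ identical \textit{substitutes}, with label $\Lambda^{i-1}\theta_o$;
\item $m+r$ \textit{small items}, with labels $\Lambda^{i-1}a_1,\dots,\Lambda^{i-1}a_m$ and $\Lambda^{i-1}b_1,\dots,\Lambda^{i-1}b_r$.
\end{itemize}
Stars and substitutes are called \textit{large}. Let $M$ be one plus the sum of the absolute values of the labels of all items, and let $g:=(1,-1,0,\dots,0)\in\Z^q$. An item of type $i$ and label $\gamma$ contributes to $(f_1,\dots,f_q)$ the vector
\[
ME_i+\gamma g\quad\text{if it is large},\qquad\qquad\gamma g\quad\text{if it is small}.
\]
The last objective $f_p$ is the number of selected stars. The instance has polynomial size, and $I_p=0$. The star of type $1$ has a negative coefficient in $f_1$. Hence it belongs to $\x^1$, and $1\le N_p\le q$.

\smallskip
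\noindent{\bf If \eqref{eq:gss} fails, then $N_p=1$.} Suppose that an efficient $\x$ contains the stars of two types $j<i$.

We claim that $\x$ contains at least $K$ substitutes of type $j$. If not, then for every $o\in\{0,\dots,m\}$ some substitute of type $j$ for the option $o$ is unselected. The small items of type $j$ in $\x$ describe a pair $(\alpha,\beta)$. By Lemma \ref{lem:iso}, the configuration $(\star,\alpha,\beta)$ has the same weight as some unstarred $(o,\alpha',\beta')$. Replace the star of type $j$ by an unselected substitute for $o$, and reset the small items of type $j$ to $(\alpha',\beta')$. This leaves $f_1,\dots,f_q$ unchanged and lowers $f_p$, contradicting efficiency. The claim follows.

Now remove from $\x$ the star of type $i$ and $K$ substitutes of type $j$. The vector $(f_1,\dots,f_q)$ decreases by $M(E_i+KE_j)+\Gamma g$, where $\Gamma$ is the sum of the removed labels. Since $|\Gamma|<M$, Lemma \ref{lem:E}.a shows that every coordinate decreases. So does $f_p$, and this again contradicts efficiency. Therefore efficient solutions contain at most one star.

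\smallskip
\noindent{\bf If \eqref{eq:gss} holds, then $N_p=q$.} Let $(\star,\alpha,\beta)$ be isolated, and let $W^*$ be its weight. Let $\x$ consist of all $q$ stars, no substitutes, and the small items given by $(\alpha,\beta)$ in every type. Consider any $\y$ with $f_l(\y)\le f_l(\x)$ for $l=1,\dots,q$.

Let $n_i+1$ be the number of large items of type $i$ in $\y$, so that $n_i\ge-1$. Let $\Gamma$ be the total label of $\y$ minus the total label of $\x$. The inequalities on $\y$ read
\begin{align}\label{eq:couple}
M\sum_{i=1}^qn_iE_i+\Gamma g\le\mathbf 0 .
\end{align}
Since $|\Gamma|<M$ and $\sum_in_iE_i$ is integral, we get $\sum_in_iE_i\le\mathbf 0$. By Lemma \ref{lem:E}.b, all $n_i$ vanish. So $\y$ contains exactly one large item of each type, and its items of type $i$ describe a configuration. Denote the weight of this configuration by $W_i$.

The first two coordinates of \eqref{eq:couple} now give
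\[
0=\Gamma=\sum_{i=1}^q\Lambda^{i-1}(W_i-W^*).
\]
Each difference $W_i-W^*$ is an integer of absolute value less than $\Lambda$. The first nonzero one would have to be divisible by $\Lambda$, so all of them are zero. By isolation, all $q$ configurations are starred, that is, $f_p(\y)=q$. Thus $\phi_p(\x)=q$, and Proposition \ref{pro:maxmin} yields $N_p=q$. This proves part 2.

\smallskip
Finally, for $\rho<q$, a $\rho$-approximation is at most $1$ when $N_p=1$, and at least $q/\rho>1$ when $N_p=q$. Membership in $\Stwo$ is part of Proposition \ref{pro:maxmin}.
\end{proof}

The third objective can be moved out of the problem and used as the function to be optimized.

\begin{corollary}\label{cor:two}
For each of (BIN), (SP), (ST) and (AP) with two objectives, it is $\Stwo$-complete to decide whether a given linear function reaches a given value on $\XE$. For the last three classes, this holds already for the question whether a given edge belongs to some efficient solution.
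\end{corollary}
\noindent{\it Proof.} See Appendix \ref{app:two}.

\begin{remark}
The lower bound of Theorem \ref{thm:bin} carries over to the multiobjective knapsack problem, in which positive profits are maximized. Add $n$ dummy items of cost zero, give all $2n$ items weight one, and set the capacity to $n$. Replace each cost $c$ by the profit $D-c$, where $D$ is large. Efficient solutions then contain exactly $n$ items, and their objective vectors are those of the original instance up to a reflection and a translation.
\end{remark}

\begin{remark}\label{rem:weak}
The discrete reductions use exponentially large coefficients. For (BIN) and (SP) this cannot be avoided unless the polynomial hierarchy collapses: for fixed $p$, dynamic programming lists all objective vectors in pseudo-polynomial time. For general integer programs, small data do not help. A linear form with large coefficients can be evaluated bit by bit, using auxiliary integer variables and equations with coefficients in $\{0,\pm1,\pm2\}$.
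\end{remark}

\section{Linear programs}\label{sec:lp}

For (LP), the function $\phi_k$ is convex, so \eqref{eq:maxmin} is a convex maximization problem. If the coupling constraints forced $\y$ to copy $\x$ on a whole cube, we could encode satisfiability in $\phi_k$. Two inequalities cannot do this. They can, however, force a copy at every \textit{vertex} of a cube, and by convexity the vertices are all that matter.

Set $z_0:=0$ and $w_0:=0$. For $j=1,\dots,n$, define
\[
\sigma_j^+(\z):=3-3z_j-z_{j-1},\qquad\sigma_j^-(\z):=3z_j-z_{j-1},
\]
and consider the Klee--Minty cube $\mathcal Z:=\{\z\in\R^n:\sigma_j^+(\z)\ge0,\ \sigma_j^-(\z)\ge0\ \ \forall j\}$. We attach to $\z$ the numbers $w_1,\dots,w_n$ given by the linear equations
\begin{align}\label{eq:w}
9w_j=w_{j-1}+9z_j-3z_{j-1},\qquad j=1,\dots,n.
\end{align}
For a truth assignment $\xi$ of $n$ variables, let $\z^\xi$ be the point with $\sigma_j^+=0$ when $\xi_j$ is true, and $\sigma_j^-=0$ when $\xi_j$ is false.

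\begin{lemma}\label{lem:cube}
The following statements hold.
\begin{enumerate}[label=\alph*.]
\item $\mathcal Z\subseteq[0,1]^n$, and $\sigma_j^++\sigma_j^-\ge1$ on $\mathcal Z$. The polytope $\mathcal Z$ is the convex hull of the points $\z^\xi$.
\item If $\z\in\mathcal Z$ satisfies $z_n\ge z_n^\xi$ and $w_n\le w_n^\xi$, then $\z=\z^\xi$. Here $w_n^\xi$ is the value of $w_n$ at $\z^\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constraints read $z_{j-1}/3\le z_j\le1-z_{j-1}/3$. By induction on $j$, they imply $z_j\in[0,1]$, and every $\z^\xi$ satisfies them. Also $\sigma_j^++\sigma_j^-=3-2z_{j-1}\ge1$. So at most one constraint of each pair is active. A vertex has $n$ active constraints, and hence it is one of the $\z^\xi$. This proves part a.

For part b, expanding the product gives $\sigma_j^+\sigma_j^-=9z_j-9z_j^2-3z_{j-1}+z_{j-1}^2$. Combining this with \eqref{eq:w}, we obtain
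$9(w_j-z_j^2)=(w_{j-1}-z_{j-1}^2)+\sigma_j^+\sigma_j^-$, and therefore
\[
w_n-z_n^2=\sum_{j=1}^n9^{\,j-n-1}\,\sigma_j^+(\z)\,\sigma_j^-(\z).
\]
Thus $w_n\ge z_n^2$ on $\mathcal Z$, with equality exactly at the points $\z^\xi$. Under the hypothesis of part b,
\[
z_n^2\le w_n\le w_n^\xi=(z_n^\xi)^2\le z_n^2 .
\]
So $\z=\z^{\xi'}$ for some $\xi'$, and $z_n^{\xi'}=z_n^\xi$. Now $z_j^\xi=1-z_{j-1}^\xi/3\ge2/3$ if $\xi_j$ is true, and $z_j^\xi=z_{j-1}^\xi/3\le1/3$ if it is false. Hence $z_j^\xi$ determines both $\xi_j$ and $z_{j-1}^\xi$. Going down from $j=n$, we conclude that $\xi'=\xi$.
\end{proof}

\begin{theorem}\label{thm:lp}
Let $p\ge3$. For (LP), \textsc{Nadir} is NP-complete. It is NP-hard to distinguish $N_3=0$ from $N_3=1$, even if $I_3=0$, $0\le f_3\le1$ on $\X$, and all data are integers of absolute value at most $9$.
\end{theorem}
\begin{proof}
Membership is in Proposition \ref{pro:maxmin}, and we may again take $p=3$. Consider a 3-CNF formula with $n$ variables. We may assume that at least one assignment falsifies it. For a literal $\ell$ of the $j$th variable, write $\sigma_\ell:=\sigma_j^+$ if $\ell$ is positive, and $\sigma_\ell:=\sigma_j^-$ if it is negative. By Lemma \ref{lem:cube}.a, $\sigma_\ell(\z^\xi)=0$ if $\xi$ makes $\ell$ true, and $\sigma_\ell(\z^\xi)\ge1$ otherwise.

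The linear program has the variables $\z$, $w_1,\dots,w_n$, one variable $s_c$ for each clause $c$, and a variable $\tau$. Its constraints are $\z\in\mathcal Z$, the equations \eqref{eq:w}, and
\[
0\le s_c\le1,\qquad s_c\le\sigma_\ell(\z)\ \ \forall\,\ell\in c,\qquad 0\le\tau\le1,\qquad\tau+\sum_cs_c\ge1 .
\]
The objectives are $(f_1,f_2,f_3):=(-z_n,\,w_n,\,\tau)$. For a given $\z\in\mathcal Z$, the smallest feasible value of $\tau$ is
\[
\eta(\z):=\max\Big\{0,\ 1-\sum_c\min\big\{1,\ \min_{\ell\in c}\sigma_\ell(\z)\big\}\Big\}.
\]
This function is convex. Its value at $\z^\xi$ is $1$ if $\xi$ satisfies the formula, and $0$ otherwise. In particular, $I_3=0$.

Suppose that the formula is unsatisfiable. Then $\eta$ vanishes at all the points $\z^\xi$, and hence on all of $\mathcal Z$. Since $f_1$ and $f_2$ depend only on $\z$, we get $\phi_3\equiv0$, and $N_3=0$.

Suppose instead that $\xi$ is a satisfying assignment, and let $\x$ be a feasible point with $\z=\z^\xi$. By Lemma \ref{lem:cube}.b, every feasible $\y$ with $f_1(\y)\le f_1(\x)$ and $f_2(\y)\le f_2(\x)$ also has $\z=\z^\xi$. So $f_3(\y)\ge\eta(\z^\xi)=1$. Therefore $\phi_3(\x)=1$, and $N_3=1$.
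\end{proof}

\section{Concluding Remarks}

For each problem class in Definition \ref{def:classes}, we have determined the complexity of the nadir point for every fixed number of objectives. With two objectives it can be computed in polynomial time. With three or more, the decision problem is $\Stwo$-complete for the discrete classes and NP-complete for linear programs. The best worst-case ratio is $p-1$ for unconstrained binary problems, where the payoff table attains it. For the other classes, no finite ratio is possible under the corresponding complexity assumptions.

These are worst-case results, and all of the hard instances rely on exponentially fine distinctions in the first two objectives. They do not rule out good estimates when the objectives take few distinct values (Remark \ref{rem:weak}), or when the coupling constraints in \eqref{eq:maxmin} may be violated slightly. We also leave open the exact threshold for the multiobjective knapsack problem, for which we have shown only that ratios below $p-1$ are hard.

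\appendix
\section{Proofs}

\subsection{The nadir point as a max-min problem}\label{app:prelim}

\begin{proof}[\textbf{Proof of Proposition \ref{pro:maxmin}}]
Let $\x$ be efficient. It is feasible in its own inner problem, and any feasible $\y$ with $f_k(\y)<f_k(\x)$ would dominate it. So $\phi_k(\x)=f_k(\x)$, and $\phi_k$ attains the value $N_k$.

Conversely, let $\x\in\X$ be arbitrary. By Remark \ref{rem:dom}, there is an efficient $\y$ with $f_l(\y)\le f_l(\x)$ for all $l$. This point is feasible in the inner problem, so $\phi_k(\x)\le f_k(\y)\le N_k$. This proves \eqref{eq:maxmin}.

It follows that $N_k\ge\nu$ if and only if there is an $\x\in\X$ such that every $\y\in\X$ either violates a coupling constraint or has $f_k(\y)\ge\nu$. For the discrete classes this is a $\Stwo$ statement.

For (LP), $\phi_k(\x)$ is the value of a linear program whose right-hand side is affine in $\x$. Hence $\phi_k$ is convex, and its maximum is attained at a vertex of $\X$. A vertex has polynomial encoding length, and $\phi_k$ can be evaluated there in polynomial time. So the problem is in NP.
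\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{pro:payoff}}]
A point that minimizes $\sum_if_i$ among the minimizers of $f_l$ is efficient. For (LP), it is found by solving two linear programs. For the discrete classes, it is found by minimizing the single objective $Bf_l+\sum_if_i$, where the integer $B$ exceeds the sum of the absolute values of all objective coefficients. Since the points $\x^l$ are efficient, $I_k\le P_k\le N_k$.

Let $p=2$. The point $\x^1$ is feasible in the inner problem of $\phi_2(\x)$ for every $\x$. Hence $N_2\le f_2(\x^1)\le P_2$. The same argument applies to $N_1$.
\end{proof}

\subsection{Optimization over the efficient set with two objectives}\label{app:two}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:two}}]
The problem is in $\Stwo$: we ask for a feasible point of large value that no feasible point dominates.

For hardness, take the instances with $p=3$ from Theorems \ref{thm:comb} and \ref{thm:bin}. In all of them the objectives are integral and $f_3\in\{0,1,2\}$. Define
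\[
\tilde f_1:=3f_1+f_3,\qquad\tilde f_2:=f_2,
\]
and let $\widetilde{\X}_E$ be the efficient set for $(\tilde f_1,\tilde f_2)$. It suffices to show that the maximum of $f_3$ over $\widetilde{\X}_E$ equals $N_3$.

If $\y$ dominates $\x$ for $(f_1,f_2,f_3)$, then it also does so for $(\tilde f_1,\tilde f_2)$. Hence $\widetilde{\X}_E\subseteq\XE$, and the maximum is at most $N_3$.

For the reverse inequality, choose $\x$ with $\phi_3(\x)=N_3$. By Remark \ref{rem:dom}, there is a $\y\in\widetilde{\X}_E$ with $\tilde f_1(\y)\le\tilde f_1(\x)$ and $f_2(\y)\le f_2(\x)$. Then
\[
3\big(f_1(\y)-f_1(\x)\big)\le f_3(\x)-f_3(\y)\le2,
\]
and integrality gives $f_1(\y)\le f_1(\x)$. Therefore $f_3(\y)\ge\phi_3(\x)=N_3$.
\end{proof}

\end{document}
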